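\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Bun}{\mathrm{Bun}}

\begin{document}

\title{Real Higgs bundles of arbitrary rank with fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

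\begin{abstract}
Let $(X,\tau)$ be a real curve of genus $g\geq 2$ with real points, and let $r,d$ be coprime. We give a closed formula for the mod 2 Betti numbers of each path component of the real locus $M(r,d)^\tau$ of the moduli space of Higgs bundles. For the fixed determinant locus $M(r,D)^\tau$ we express the Betti numbers, in every rank, through those of finite covers of products of real symmetric products of $X$. The expression becomes a closed formula, a sum over characters of the real Jacobian, when $r$ is odd, when $r=2$, and when $g\leq 3$. For every other pair $(r,g)$ we show that this closed formula has counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq2$ with canonical bundle $K$, and let $\tau$ be an antiholomorphic involution of $X$. For coprime integers $r\geq 1$ and $d$, write $M(r,d)$ for the moduli space of stable Higgs bundles $(E,\theta)$ of rank $r$ and degree $d$. If $D$ is a $\tau$-invariant divisor of degree $d$, the conditions $\det E\cong\mathcal O(D)$ and $\operatorname{tr}\theta=0$ cut out a subvariety $M(r,D)$. Both spaces are smooth varieties defined over $\R$, and their real loci $M(r,d)^\tau$ and $M(r,D)^\tau$ are among the branes of Baraglia and Schaposnik \cite{BS}. We assume throughout that $X^\tau$ consists of $n\geq1$ circles. The existence of $D$ forces this when $d$ is odd, and so whenever $r$ is even. We write $P_t$ for the mod 2 Poincar\'e polynomial.

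The space $M(r,d)^\tau$ has $2^{n-1}$ path components $M(r,d)^\tau_w$, one over each component $w$ of $Pic_d(X)^\tau$ \cite{SS}. In rank two, Baird \cite{B1} computed $P_t(M(2,D)^\tau)$ and $P_t(M(2,d)^\tau_w)$. More recently he obtained the total polynomial $P_t(M(r,d)^\tau)$ in every rank \cite{B2}, by specializing the formula of Schiffmann, Fedorov--Soibelman--Soibelman and Mellit \cite{S,FSS,M2}. For odd $r$ the total determines each component, but it sees only the part of $H^*(M(r,D)^\tau)$ that is invariant under the real $r$-torsion line bundles. For even $r$ the components differ, and the total gives only their average. To our knowledge, $P_t(M(r,D)^\tau)$ was unknown for $r\geq3$, and $P_t(M(r,d)^\tau_w)$ was unknown for even $r\geq4$.

We extend both computations of \cite{B1} to all ranks.
\begin{itemize}
\item Theorem \ref{components} is a closed formula for $P_t(M(r,d)^\tau_w)$, for all $r$ and $w$.
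\item Theorem \ref{allranks} writes $P_t(M(r,D)^\tau)$, for all $r$ and $D$, as an explicit finite combination of Poincar\'e polynomials of covers of products of real symmetric products.
\item Theorem \ref{closed} evaluates this combination as a sum over characters of the real Jacobian if $r$ is odd, $r=2$, or $g\leq3$. It also shows that this list is sharp: for every other $(r,g)$ the character formula fails on some curve.
\end{itemize}
Two things are not done here. For even $r\geq4$ and $g\geq4$ we have no closed form for the Betti numbers of the covers in Theorem \ref{allranks}. We also do not treat curves without real points.

The character formula is a real counterpart of the endoscopic decomposition of $H^*(M(r,D);\C)$ conjectured by Hausel and Thaddeus \cite{HT} and proved in \cite{GWZ,MaS,HP}. Those results have characteristic zero coefficients, and we do not use them.

\subsection{Outline of the proof}

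The virtual Poincar\'e polynomial $\beta$ of McCrory and Parusi\'nski \cite{MP} is an additive and multiplicative invariant of real varieties. It has degree at most the dimension, it equals $P_t(Y^\tau)$ for smooth projective $Y$, and $\beta(\mathbb A^1)=t$. By Fichou \cite{F} it extends, with the same properties, to arc-symmetric sets. These include the preimage of a component of $Pic_d(X)^\tau$ under any morphism. The idea of applying $\beta$ to motivic formulas for Higgs bundles is from \cite{B2}.

As in \cite[\S1.1]{B1}, Duistermaat's theorem \cite{D,BGH} gives $P_t(M(r,D)^\tau)=\sum_F t^{d_F}P_t(F^\tau)$. Here $F$ runs over the components of the fixed locus of $\C^*$, and $d_F$ is the rank of the negative normal bundle. The nilpotent cone $\Nil(r,D)\subset M(r,D)$ is the union of the downward Bia{\l}ynicki-Birula strata, which are affine bundles of rank $d_F$ over the $F$. The same reasoning applies to $M(r,d)$ over each $w$. Hence
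\begin{equation}\label{cone}
P_t(M(r,D)^\tau)=\beta(\Nil(r,D)),\qquad P_t(M(r,d)^\tau_w)=\beta(\Nil(r,d)^\tau_w).
\end{equation}
Since $\Nil(r,D)$ is a fibre of $\det:\Nil(r,d)\to Pic_d(X)$, we need the class of $\Nil(r,d)$ relative to the Picard variety.

This class is computed in \S\ref{nilcone}. We split it by idempotents indexed by the divisors $m$ of $r$, and stratify by Jordan type following Schiffmann and Mozgovoy \cite{S,MS}. The $m$-th idempotent kills every Jordan type having a block of size not divisible by $m$. What survives can be summed by a lemma of Mellit, and the result is Mellit's polynomial for rank $r/m$ and genus $m(g-1)+1$. Applying $\beta$ leads to covers of products of real symmetric products. We study these first, in \S\ref{sym} and \S\ref{covers}, and assemble the results in \S\ref{betti}.

\section{Real curves and characters of the Jacobian}\label{curves}

The topological facts in this section are in Gross and Harris \cite{GH}. Let $C_1,\dots,C_n$ be the real circles and fix $p\in C_1$. We identify $Pic_k(X)$ with $J=Pic_0(X)$ by subtracting $kp$. Then $J^\tau\cong(\Z/2)^{n-1}\times J_0$, where $J_0\cong(S^1)^g$. The component containing a real divisor is determined by its \emph{odd circles}, those on which it has odd degree. The canonical class has no odd circles, so it lies in the divisible group $J_0$.

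Let $\Lambda=\pi_1(J_0)=H_1(X;\Z)^\tau$, and let $c_i\in\Lambda$ be the class of $C_i$. A collection of real circles with connected complement gives part of a basis of $\Lambda$. Only the collection of all $n$ circles can disconnect $X$. In that case we call $X^\tau$ \emph{separating}; then $g-n$ is odd, and $\sum c_i=0$ for suitable orientations. It follows that a nontrivial character $\chi$ of $\Lambda$ is trivial on at most $g-1$ of the $c_i$. Denote their number by $n_\chi$.

A \emph{character of $J^\tau$} will mean a pair $\psi=(\chi,\epsilon)$, where $\chi:\Lambda\to\C^*$ is a homomorphism and $\epsilon\in\{\pm1\}^n$ has $\epsilon_1=1$. These pairs form a group. Put $\epsilon_I=\prod_{i\in I}\epsilon_i$, and $\psi(D)=\epsilon(D)=\epsilon_I$ when $I$ indexes the odd circles of $D$. In this way the $\epsilon$ are exactly the characters of $\pi_0(J^\tau)$. Set
$$u_0=1+tx^2,\qquad u_\pm=(1\pm x)(1\pm tx)=u_0\pm(1+t)x,\qquad P_X(x)=u_+^{n-1}u_0^{g+1-n},$$
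so that $P_X(1)=2^{n-1}(1+t)^g=\beta(J)$. Define
\begin{equation}\label{Lpsi}
L_\psi(x)=\begin{cases}
u_0^{g+1-n}(u_+u_-)^{-1}\prod_{i=1}^n u_{\epsilon_i}&\text{if }\chi=1,\\[2pt]
u_0^{g-1-n_\chi}\prod_{\chi(c_i)=1}u_{\epsilon_i}&\text{if }\chi\neq1.
\end{cases}
\end{equation}
Call a polynomial $P(x)$ \emph{reciprocal of genus $h$} if $P(0)=1$ and $P(x)=t^hx^{2h}P(1/tx)$. Then $P_X$ is reciprocal of genus $g$. For $\psi\neq1$, $L_\psi=L_{\psi^{-1}}$ is reciprocal of genus $g-1$. For $\psi=1$ we have $L_\psi=P_X/u_-$.

\section{Symmetric products with twisted coefficients}\label{sym}

The path components of $SP^k(X)^\tau$ are the manifolds $Q(I,s)$ with $|I|+2s=k$, where $I$ indexes the odd circles. In particular $Q(I,0)=\prod_{i\in I}C_i$. We need three results from \cite{B1}.

\begin{enumerate}
\item[(S1)] The surface $\Sigma=Q(\emptyset,1)$ is $X/\tau$ with a M\"obius band glued to each boundary circle. It has $b_1=g+1$, and the core of the $i$-th band maps to $c_i$ (Lemma 3.12).
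\item[(S2)] The map $H^1(J_0;\Z_2)\to H^1(\Sigma;\Z_2)$ is injective. Indeed, by Proposition 3.10 the space $H^1(J_0\times\R P^2;\Z_2)$ surjects onto $H^1(\Sigma;\Z_2)$, and the dimensions agree.
\item[(S3)] There is a quasi-fibration $Q(I,s)\to Q'(s)$ with fibre $Q(I,0)$, and restriction to the fibre is onto in mod 2 cohomology. The base is a closed $2s$-manifold. The surface $\Sigma'=Q'(1)$ is obtained from $\Sigma$ by blowing down the cores indexed by $I$. Addition $SP^s(\Sigma')\to Q'(s)$ has degree one mod 2, and
$$\sum_sP_t(Q'(s))y^s=\frac{(1+ty)^{g+1-|I|}}{(1-y)(1-t^2y)}$$
(Propositions 3.2, 3.6, 3.13, 3.15 and 3.16).
\end{enumerate}

For $Q=Q(I,s)$ and a character $\chi$ of $\Lambda$ with values in any field, define
$$\ell_\chi(Q)=\begin{cases}(1+t)^{|I|}P_t(Q'(s))&\text{if }\chi=1,\\
(1+t)^{|I|}\binom{g-1-|I|}{s}t^s&\text{if $\chi\neq1$ and $\chi(c_i)=1$ for all $i\in I$},\\
0&\text{otherwise.}\end{cases}$$
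Summing over $s$ and then over $I$ gives
\begin{equation}\label{genfun}
\sum_{I,s}\epsilon_I\,\ell_\chi(Q(I,s))\,x^{|I|+2s}=L_{(\chi,\epsilon)}(x).
\end{equation}

\begin{prop}\label{twisted}
Let $\F$ be a field of characteristic two and $\chi:\Lambda\to\F^*$ a character. Let $\F_\chi$ be the corresponding local system, pulled back to $Q$ by the Abel--Jacobi map. Then $P_t(Q;\F_\chi)=\ell_\chi(Q)$.
\end{prop}

\begin{proof}
If $\chi(c_i)\neq1$ for some $i\in I$, then the fibre in (S3) has no twisted cohomology, and so neither has $Q$. Otherwise $\F_\chi$ descends to a local system $\mathcal M$ on $Q'(s)$, and Leray--Hirsch gives $P_t(Q;\F_\chi)=(1+t)^{|I|}P_t(Q'(s);\mathcal M)$. This settles the cases $\chi=1$ and $s=0$, so assume $\chi\neq1$ and $s\geq1$.

The Euler characteristic of $Q'(s)$ is $(-1)^s\binom{g-1-|I|}{s}$, so we must show that $H^*(Q'(s);\mathcal M)$ is concentrated in degree $s$. By Poincar\'e duality it suffices to prove vanishing below degree $s$, for every such $\chi$. A map of degree one is injective on twisted cohomology, so we may replace $Q'(s)$ by $SP^s(\Sigma')$.

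The map $X\to\Sigma$, $x\mapsto x+\tau x$, shows that the image of $H_1(\Sigma;\Z)$ in $\Lambda$ contains $2\Lambda$. As $\F^*$ has no 2-torsion, $\mathcal M$ is nontrivial on $\Sigma'$. Give $\Sigma'$ a cell structure with one vertex and one face, and choose a closed edge $\gamma$ with nontrivial monodromy. Stratify $SP^s(\Sigma')$ by the number of points on $\gamma$ and in each remaining open cell. A stratum with $i\geq1$ points on $\gamma$ has a compact factor $SP^i(\gamma)\simeq S^1$ with nontrivial monodromy, so its compactly supported cohomology vanishes. The other strata are products of spaces $SP^i(\R)\cong\R\times[0,\infty)^{i-1}$ and $SP^i(\R^2)\cong\R^{2i}$. Each of these has compactly supported cohomology only in degrees at least $i$, and the $i$ add up to $s$.
\end{proof}

\section{Covering spaces of products}\label{covers}

Let $\sS=\prod_iS_{k_i,j_i}$ be a monomial in symbols $S_{k,j}$, where $S_{0,j}=1$. For $a\geq1$ define
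$$Y_a(\sS)=\Big\{(y,(D_i))\in J\times\prod_iSP^{k_i}(X)\ :\ ay=D-dp+\sum_ij_i(D_i-k_ip)\Big\}.$$
This is an \'etale cover of $\prod SP^{k_i}(X)$. For a character $\psi$, let $\sS(\psi)$ be the result of replacing each $S_{k,j}$ by the coefficient of $x^k$ in $L_{\psi^j}$. Define the \emph{defect}
$$\Delta_a(\sS)=P_t(Y_a(\sS)^\tau)-\sum_{\psi^a=1}\psi(D)\,\sS(\psi).$$

Consider a component $B=\prod Q_i$ of the real base, with $Q_i=Q(I_i,s_i)$. Let $\tilde B$ be its $\Lambda/a\Lambda$-cover, defined by the sum of $j_i$ times the Abel--Jacobi maps. Multiplication by $a$ on $J^\tau$ is bijective on components if $a$ is odd, and sends all components to $J_0$ if $a$ is even. So the number of copies of $\tilde B$ in $Y_a(\sS)^\tau$ is $\sum_{\epsilon^a=1}\epsilon(D)\prod_i\epsilon_{I_i}^{j_i}$. By \eqref{genfun}, $\Delta_a(\sS)$ is the sum over $B$, with these multiplicities, of
\begin{equation}\label{local}
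P_t(\tilde B)-\sum_{\chi^a=1}\prod_i\ell_{\chi^{j_i}}(Q_i).
\end{equation}

\begin{prop}\label{nodefect}
The defect $\Delta_a(\sS)$ vanishes in each of the following cases:
\begin{enumerate}
\item[(i)] $a$ is odd;
\item[(ii)] all $k_i\leq1$;
\item[(iii)] $a=2$ and $\sS=S_{k,1}$;
\item[(iv)] $g=3$, all $k_i\leq2$, and $\sum j_ik_i$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\F=\overline{\F}_2$, and identify its roots of unity with the complex roots of unity of odd order. We have $H_*(\tilde B;\F)=H_*(B;\F[\Lambda/a\Lambda])$.

In case (i) the group algebra is a sum of characters, so \eqref{local} vanishes by Proposition \ref{twisted} and the K\"unneth formula. In case (ii), $B$ is a torus. Then $\tilde B$ is a union of tori, and their number is the number of $\chi$ with $\chi^a=1$ that are trivial on $\pi_1(B)$. Case (iii) is \cite[Proposition 4.3]{B1}.

In case (iv), write $a=2^va'$ with $a'$ odd. Each $Q_i$ is a torus (possibly a point) or $\Sigma$. Some factor is a real circle $C$ with odd multiplier $j$. Its class $c$ is primitive, because $g$ is odd. Fix a character $\chi'$ of order dividing $a'$. We must show that
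$$P_t\big(B;\F_{\chi'}\otimes\F[\Lambda/2^v\Lambda]\big)=\sum_{\chi''^{\,2^v}=1}\ \prod_i\ell_{(\chi'\chi'')^{j_i}}(Q_i).$$
If $\chi'(c)^j\neq1$, both sides vanish. Otherwise extend $c$ to a basis of $\Lambda$, and decompose the coefficient module as a tensor product accordingly. A complex over the principal ideal domain $\F[c^{\pm1}]$ is quasi-isomorphic to its homology. So the effect of the factor $C$ is to multiply the left side by $1+t$ and to replace the group algebra by the local ring $A=\F[\Lambda/(2^v\Lambda+\Z c)]$. On the right side it contributes $1+t$ and imposes $\chi''(c)=1$.

The chain complex of the remaining product is the tensor product over $A$ of the chain complexes of its factors. Consider a factor $\Sigma$ with multiplier $j_i$. If $\chi'^{j_i}\neq1$, its homology over the residue field is two-dimensional and lies in degree one. Its complex is then homotopy equivalent to $A^2[1]$, and its contribution on the right is $2t$ for all $\chi''$.

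Suppose instead that $\chi'^{j_i}=1$. The coefficients are then pulled back from the 2-torus $T$, the quotient of $J_0$ with $\pi_1(T)=\Lambda/\Z c$. Let $\Sigma'$ be the blow-down of $\Sigma$ at $C$, which has $b_1=3$. By (S2), $H^1(T;\Z_2)$ maps onto the plane of classes of square zero in $H^1(\Sigma';\Z_2)$. The cup product is nondegenerate on this plane, so $\Sigma\to T$ has odd degree. By Poincar\'e duality the complex of $T$ splits off from that of $\Sigma$, and reduction to the residue field shows that the complement is $A^2[1]$. On the right, the factor is correspondingly $2t+(1+t)^2$ if $\chi''^{j_i}=1$, and $2t$ otherwise.

Expanding both sides reduces the identity to products of tori. For these, either both sides vanish or the count in case (ii) applies.
\end{proof}

\begin{prop}\label{defect}
Suppose that $g\geq4$ and that $X^\tau$ is a single non-separating circle. If all $j_i=1$, then $\Delta_2(\sS)$ has non-negative coefficients. The coefficient of $t$ in $\Delta_2(S_{3,1}S_{2,1})$ is positive.
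\end{prop}

\begin{proof}
Here $J^\tau$ and the base $B$ are connected. Choose a basis $\eta_1=c_1,\eta_2,\dots,\eta_g$ of $\Lambda$, and consider the module
$$\F_2[u^{\pm1}][\Lambda]\big/\big((\eta_i-1)(\eta_i-u)\big)_{i=1,\dots,g}.$$
It is free over $\F_2[u^{\pm1}]$, and at $u=1$ it becomes $\F_2[\Lambda/2\Lambda]$. Over $\F_2(u)$ it is the sum of the $2^g$ characters that send each $\eta_i$ to $1$ or $u$. The polynomial $\ell_\chi$ depends only on whether $\chi=1$ and whether $\chi(c_1)=1$. So by Proposition \ref{twisted}, the generic twisted Poincar\'e polynomial of $B$ is the sum in \eqref{local}. Upper semicontinuity gives the first claim.

Now let $B=Q\times\Sigma$, where $Q=Q(\{1\},1)$. Both factors have $b_1=g+1$, and nontrivial characters contribute multiples of $t^2$. So the sum in \eqref{local} has linear coefficient $2g+2$.

Put $\Gamma=\Lambda/2\Lambda$. By (S2), both fundamental groups surject onto $\Gamma$. The bundle $\tilde B\to Q$ is the pullback of the Borel fibration $\tilde\Sigma\to\Sigma\to B\Gamma$ along $Q\to B\Gamma$. Comparing the five-term exact sequences of the two fibrations gives
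$$b_1(\tilde B)=b_1(Q)+b_1(\Sigma)-g+\dim\ker\big(H^2(B\Gamma)\to H^2(Q)\oplus H^2(\Sigma)\big).$$
The last map factors through the surjection $H^2(B\Gamma)\to H^2(J_0)=\wedge^2H^1(J_0)$, whose kernel has dimension $g$. Let $V\subset H^1(J_0)$ be the annihilator of $c_1$. On $Q$, the classes in $V$ are pulled back from the surface $\Sigma'$ of (S3). Thus $\wedge^2V$, of dimension $\binom{g-1}2\geq3$, maps into a space of dimension at most two. The kernel therefore has dimension at least $g+1$, and $b_1(\tilde B)\geq2g+3$.
\end{proof}

\section{The nilpotent cone over the Jacobian}\label{nilcone}

\subsection{Classes over $J$}

Let $\hat K(J)$ be the dimensional completion of the Grothendieck group of real Artin stacks of finite type, with affine stabilizers, equipped with a map to $J$. It is a ring, with product given by $Y\times Y'$ and the sum of the two maps. Stacks of bundles are mapped to $J$ by the determinant. We write $|c|$ for the class obtained from $c$ by replacing the map with the zero map. Such classes form a subring $\hat K(pt)$, in which $\LL=|\mathbb A^1|$ and all $\LL^i-1$ are units.

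We use the following standard facts (see \cite{BD,GHS,FSS}). A morphism that is an equivalence on points over every extension field of $\R$ preserves classes. Stacks of coherent sheaves of fixed rank and degree are essentially of finite type, as are vector bundle stacks over their products and locally closed substacks of these. Such a stack has a class, which is the sum of the classes of the strata in any locally finite stratification. Finally, given a family of two-term complexes on $X$ with $\HH^2=0$, any torsor under the stack $[\HH^1/\HH^0]$ has class $\LL^{-\eu}$ times that of the base, where $\eu$ is the Euler characteristic. The group $\HH^2$ vanishes whenever the differential is generically surjective.

The invariant $\beta$ extends to a homomorphism $\hat K(pt)\to\C((t^{-1}))$. Put
$$\cK=\hat K(J)\otimes_{\hat K(pt)}\C((t^{-1})).$$
All infinite sums of stack classes will be formed in $\hat K(J)$ before passing to $\cK$.

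Let $e_a=[J\xrightarrow{a}J]$. Changes of variables on $J\times Y$ and $J\times J$ give
\begin{equation}\label{shift}
e_a\,[Y\xrightarrow{f+af'}J]=e_a\,[Y\xrightarrow{f}J],\qquad e_ae_b=|J|\,e_{\gcd(a,b)},
\end{equation}
for any $f,f':Y\to J$. With $\mu$ the M\"obius function, define
$$\pi_m=P_X(1)^{-1}\sum_{a|m}\mu(m/a)\,e_a\in\cK.$$
By \eqref{shift}, $e_a\pi_m$ equals $P_X(1)\pi_m$ if $m|a$, and is zero otherwise. So the $\pi_m$ are orthogonal idempotents, with $\sum_{m|r}\pi_m=e_r/P_X(1)$. Tensoring with line bundles shows that $e_r[\Nil(r,d)]=|J|[\Nil(r,d)]$, and hence
\begin{equation}\label{split}
[\Nil(r,d)]=\sum_{m|r}\pi_m[\Nil(r,d)].
\end{equation}
By \eqref{shift}, translation by a point of $J_0$ acts trivially on $\pi_m\cK$. This applies in particular to multiples of $K$.

Realize the symbol $S_{k,j}$ as the class of the map $SP^k(X)\to J$, $D'\mapsto j(kp-D')$. Put $\zeta_j(x)=\sum_kS_{k,j}x^k$.

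\begin{lem}\label{functional}
In $\pi_m\cK$, the series $\zeta_j$ depends only on $j$ modulo $m$, and $\zeta_0=P_X/u_-$. If $m\nmid j$, then $\zeta_j$ is a polynomial of degree $2g-2$, and
\begin{equation}\label{relation}
S_{k,j}=t^{k+1-g}S_{2g-2-k,\,m-j}.
\end{equation}
\end{lem}

\begin{proof}
The first statement follows from \eqref{shift}, and the formula for $\zeta_0$ from \eqref{genfun}. Stratify $Pic_k(X)$ by $h^0$ and apply Riemann--Roch. Up to a translation of the first term by a multiple of $K$, this gives
$$S_{k,j}=\LL^{k+1-g}S_{2g-2-k,-j}+\frac{\LL^{k+1-g}-1}{\LL-1}\,e_j,$$
where $S_{k,j}=0$ for $k<0$. It remains to note that $\pi_me_j=0$.
\end{proof}

\subsection{Chains of subsheaves}

We first recall how subsheaves of finite colength are counted. Take a family of bundles $F$ of rank $\rho$. After stratifying the base (for a stack, a $GL_N$-torsor over the base), $F$ has a full flag with successive quotients $\mathcal L_1,\dots,\mathcal L_\rho$, where $\mathcal L_1$ is the subbundle. A subsheaf $F'$ of finite colength has graded pieces $\mathcal L_k(-D_k)$ with $D_k$ effective. Build $F'$ one step at a time. The $k$-th step is a torsor under the maps from $\mathcal L_k(-D_k)$ to the torsion quotient already constructed. So the $F'$ with given divisors form an iterated affine bundle of rank
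\begin{equation}\label{hecke}
\sum_k(\rho-k)\deg D_k.
\end{equation}

\begin{lem}\label{bun}
The stack of bundles of rank $\rho\geq1$ and degree $\delta$ satisfies $e_1[\Bun_{\rho,\delta}]=|J|[\Bun_{\rho,\delta}]$.
\end{lem}

\begin{proof}
Consider pairs $F'\subset F$, mapped to $J$ by $\det F'$. We compute their class in two ways: by projecting to $F$, and by dualizing and projecting to $F'$. Pairs whose quotient is the skyscraper at $p$ form a projective bundle over either side, so $b=[\Bun_{\rho,\delta}]$ is independent of $\delta$. Pairs of arbitrary finite colength then give, by \eqref{hecke},
$$b\prod_{i=0}^{\rho-1}\zeta_1(\LL^ix)=b\prod_{i=0}^{\rho-1}\zeta_0(\LL^ix).$$
Since $1+\LL^k+\dots+\LL^{k(\rho-1)}$ is a unit, induction on $k$ yields $bS_{k,1}=bS_{k,0}$. For $k=2g-1$ we have $S_{k,1}=|\mathbb P^{g-1}|\,e_1$ and $S_{k,0}=|\mathbb P^{g-1}|\,|J|$.
\end{proof}

For a partition $\lambda$, let $\lambda'_i$ be the length of column $i$, with $\lambda'_0=0$. The box in row $k$ and column $i$ has arm $a=\lambda_k-i$ and leg $l=\lambda'_i-k$. Put $\|\lambda\|=\sum_i\lambda_i'^2=\sum_\square(2l+1)$.

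A \emph{chain of type $\lambda$} is a sequence of locally free subsheaves $V_1\supset V_2\supset\cdots$ of ranks $\lambda'_1,\lambda'_2,\dots$. Let $\cC(\lambda,v)$ be the stack of chains with $\deg V_i=v_i$, mapped to $J$ by $\bigotimes\det V_i$. It is open in an iterated vector bundle stack over a product of stacks of coherent sheaves, so it has a class. Call a bundle \emph{non-positive} if it has no subsheaf of positive degree. Let $\cC^-(\lambda,v)$ be the substack on which $V_1$ is non-positive. Define
$$\delta(v)=-\sum_i\eu\mathcal Hom(V_{i+1},V_i)=(g-1)\sum_i\lambda'_i\lambda'_{i+1}+\sum_i(\lambda'_{i-1}-\lambda'_{i+1})v_i,$$
$$\Omega_\lambda(z)=\sum_v\LL^{\delta(v)}[\cC^-(\lambda,v)]\,z^{-\sum v_i}.$$
Let $\mathcal G^-(\lambda,\mathbf d)$ be the stack of such chains in which every $V_i$ is saturated in $V_1$, with $\deg V_j/V_{j+1}=d_j$. Its map to $J$ is $\bigotimes_j\det(V_j/V_{j+1})^{j}$. Put
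$$\Phi_\lambda(z)=\sum_{\mathbf d}[\mathcal G^-(\lambda,\mathbf d)]\prod_j\big(\LL^{\lambda'_1-\lambda'_j-\lambda'_{j+1}}z^{-j}\big)^{d_j}.$$
The next lemma is Schiffmann's computation in \cite{S}, with the determinants retained.

\begin{lem}\label{factor}
We have
$$\Omega_\lambda=\LL^{(g-1)\sum\lambda'_i\lambda'_{i+1}}\,\Phi_\lambda\prod_{\square\in\lambda,\ a>0}\zeta_a(\LL^{-1-l}z^a).$$
\end{lem}

\begin{proof}
Send a chain to the chain of its saturations $\bar V_i\subset V_1$. The terms of $\Omega_\lambda$ with $V_i=\bar V_i$ for all $i$ give the first two factors. Refine $\bar V_\bullet$ to a full flag, with quotients indexed by the rows of $\lambda$. Given $V_i$, the sheaf $V_{i+1}$ has finite colength in $V_i\cap\bar V_{i+1}$. It therefore determines an effective divisor $D_{k,i}$ for each $k\leq\lambda'_{i+1}$, that is, for each box $(k,i)$ with positive arm.

Put $j=\lambda_k$. The divisor $D_{k,i}$ is subtracted from the determinants of $V_{i+1},\dots,V_j$, which are $a=j-i$ in number. By \eqref{hecke} and the formula for $\delta$, each unit of its degree contributes $\LL$ to the power
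$$(\lambda'_{i+1}-k)-(\lambda'_i+\lambda'_{i+1}-\lambda'_j-\lambda'_{j+1})=-1-(\lambda'_i-k^*),$$
where $k^*=\lambda'_j+\lambda'_{j+1}+1-k$. The involution $k\mapsto k^*$ permutes the rows of length $j$. So the sum over $D_{k,i}$ is the stated factor for the box $(k^*,i)$.
\end{proof}

\begin{prop}\label{project}
We have $\pi_m\Omega_\lambda=0$ unless all parts of $\lambda$ are divisible by $m$. If $\lambda=m\nu$, then in $\pi_m\cK[[z]]$,
$$\Omega_{m\nu}(z)=|\Omega_\nu|(z^m)\prod_{\square\in\nu}t^{(g-1)(m-1)(2l+1)}\prod_{j=1}^{m-1}\zeta_j(t^{-1-l}z^{ma+j}).$$
\end{prop}

\begin{proof}
Fix $i$, and call $c\in\hat K(J)$ \emph{invariant} if $e_ic=|J|c$. The invariant classes form a closed ideal, which $\pi_m$ kills if $m\nmid i$. We claim that $[\cC^-(\lambda,v)]$ is invariant whenever $i$ is a part of $\lambda$, that is, whenever $\lambda'_i>\lambda'_{i+1}$.

First drop the condition on $V_1$. The stratification in Lemma \ref{factor} writes $[\cC(\lambda,v)]$ as a convergent sum of multiples of classes of stacks of saturated chains. Each of these is an iterated vector bundle stack over $\prod_j\Bun_{\lambda'_j-\lambda'_{j+1},d_j}$. The $i$-th factor has positive rank and maps to $J$ by $i$ times the determinant. So $[\cC(\lambda,v)]$ is invariant by Lemma \ref{bun}.

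Next, the Harder--Narasimhan filtration of $V_1$ induces a filtration of the whole chain, whose graded pieces are chains with semistable first term. Stratify by the ranks and degrees of these pieces. Extensions of a chain $V''$ by a chain $V'$ are governed by the complex
$$\bigoplus_k\mathcal Hom(V''_k,V'_k)\longrightarrow\bigoplus_k\mathcal Hom(V''_{k+1},V'_k).$$
Its differential is generically surjective, because each $V''_{k+1}\to V''_k$ is injective. So the class of a stratum is a power of $\LL$ times the product of the classes of the pieces. The differences $\lambda'_i-\lambda'_{i+1}$ are additive, so some piece has $i$ as a part. By induction on $\lambda'_1$, every stratum with $V_1$ unstable is invariant. The semistable stratum is then invariant too, since the total is. The claim follows, because $\cC^-$ is a union of strata.

Now let $\lambda=m\nu$. Saturated chains of types $\lambda$ and $\nu$ are the same objects, and for type $\lambda$ the map to $J$ is divisible by $m$. By \eqref{shift}, $\pi_m\Phi_\lambda(z)=\pi_m|\Phi_\nu|(z^m)$. A box of $\nu$ with arm $a$ and leg $l$ gives $m$ boxes of $\lambda$, with leg $l$ and arms $ma+j$ for $0\leq j<m$. Also $\sum\lambda'_i\lambda'_{i+1}=(m-1)\|\nu\|+\sum\nu'_i\nu'_{i+1}$. The formula follows by applying Lemma \ref{factor} to $\lambda$ and to $\nu$.
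\end{proof}

\subsection{Nilpotent pairs}

Let $A$ be a line bundle and let $\theta:E\to E\otimes A$ be nilpotent. Put $F_i=\ker\theta^i/\ker\theta^{i-1}$. Then $\theta$ makes the bundles $V_i=F_i\otimes A^{1-i}$ into a chain, whose type $\lambda$ is the generic Jordan type of $\theta$. We have $\det E=A^{\sum_\square a}\otimes\bigotimes\det V_i$. The following is a variant of the count in \cite[\S5]{MS}.

\begin{lem}\label{pairs}
Map the stack of pairs $(E,\theta)$ with chain in $\cC^-(\lambda,v)$ to $J$ by $\bigotimes\det V_i$. Its class is $\LL^{\delta(v)+\deg A\,(|\lambda|^2-\|\lambda\|)/2}\,[\cC^-(\lambda,v)]$.
\end{lem}

\begin{proof}
View $(E,\theta)$ as an extension of $(\bar E,\bar\theta)$ by $(F_1,0)$, where $\bar E=E/F_1$. The extensions inducing a prescribed injection $F_2\to F_1\otimes A$ form a torsor under the stack attached to the complex
$$\mathcal Hom(\bar E,F_1)\to\mathcal Hom(\bar E/F_2,F_1\otimes A),\qquad f\mapsto f\bar\theta.$$
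The differential is generically surjective, since $\bar\theta$ embeds $\bar E/F_2$ in $\bar E\otimes A$. Thus $\HH^2=0$, which also shows that the torsor is nonempty. By induction, the exponent of $\LL$ is
$$-\sum_{j>i}\eu\mathcal Hom(F_j,F_i)+\sum_{j>i+1}\eu\mathcal Hom(F_j,F_i\otimes A).$$
This equals $\delta(v)+\deg A\sum_{i<j}\lambda'_i\lambda'_j$.
\end{proof}

Let $\mathcal N^-_{r,d}$ be the stack of nilpotent Higgs bundles with $\ker\theta$ non-positive. Summing over all ranks and degrees, set
$$\mathcal Z=\sum_{r,d}t^{-(g-1)r^2}[\mathcal N^-_{r,d}]\,T^rz^{-d}\in\cK((z))[[T]].$$
Lemma \ref{pairs} with $A=K$ gives
\begin{equation}\label{Zsum}
\pi_m\mathcal Z=\sum_\lambda T^{|\lambda|}\,t^{-(g-1)\|\lambda\|}\,z^{-(2g-2)\sum_\square a}\,\pi_m\Omega_\lambda.
\end{equation}

\begin{lem}\label{log}
For $d\ll0$ coprime to $r$, the coefficient of $T^rz^{-d}$ in the ordinary logarithm $\log\mathcal Z$ is $t^{-(g-1)r^2}[\Nil(r,d)]/(t-1)$.
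\end{lem}

\begin{proof}
Non-positivity of $\ker\theta$ passes to Higgs subbundles and to extensions. It holds if all Harder--Narasimhan slopes of $(E,\theta)$ are $\leq0$, since every subsheaf of $\ker\theta$ is $\theta$-invariant. Let $E'\subset E$ be the step of the Harder--Narasimhan filtration formed by the positive slopes. Then $E$ satisfies the condition if and only if $E'$ does.

For Higgs bundles $E_1,E_2$ of ranks $r_1,r_2$, extensions of $E_2$ by $E_1$ are governed by a complex with $\eu=-(2g-2)r_1r_2$ and $\HH^2=\operatorname{Hom}(E_1,E_2)^*$. This group vanishes if all slopes of $E_1$ exceed those of $E_2$. Nilpotence is preserved by extensions. Therefore
$$\mathcal Z=\mathcal Z^+\prod_{\sigma\leq0}\mathcal Z_\sigma.$$
Here $\mathcal Z_\sigma$ counts the semistable nilpotent Higgs bundles of slope $\sigma$, and $\mathcal Z^+$ counts the objects of $\mathcal N^-$ whose slopes are all positive.

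In $\mathcal N^-_{r,d}$ each $F_i$ embeds in $F_1\otimes K^{i-1}$, so $d\leq r(r-1)(2g-2)$. Hence $\log\mathcal Z^+$ has finitely many terms in each rank. For $d\ll0$ only $\log\mathcal Z_{d/r}$ contributes, and by coprimality only its linear term. Finally, the stable stack is a trivial $\mathbb G_m$-gerbe over $\Nil(r,d)$, because $\gcd(r,d)=1$ and $X$ has a real point.
\end{proof}

\subsection{Mellit's polynomials}

In variables $q,z,\alpha_1,\dots,\alpha_h$, put
$$N_\lambda(\alpha)=\prod_{\square\in\lambda}(z^{a+1}-\alpha q^l)(z^a-\alpha^{-1}q^{l+1}),\qquad\cH_{h,\lambda}=\frac{\prod_{i=1}^hN_\lambda(\alpha_i)}{N_\lambda(1)},$$
$$\sum_{\rho\geq1}\HH_{h,\rho}T^\rho=(q-1)(1-z)\Log\sum_\lambda\cH_{h,\lambda}T^{|\lambda|}.$$
The plethystic logarithm is defined by $\log=\sum_k\frac1k\Psi^k\circ\Log$, where $\Psi^k$ raises every variable to the $k$-th power. Each $\HH_{h,\rho}$ is a Laurent polynomial. At $z=1$ it is invariant under permutations of the $\alpha_i$ and under $\alpha_i\mapsto q/\alpha_i$ \cite[\S1]{M2}. A bar will denote the inversion of $q,z,\alpha_1,\dots,\alpha_h$. Directly from the definition,
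\begin{equation}\label{bar}
\overline{\cH}_{h,\lambda}=\cH_{h,\lambda}\prod_{\square\in\lambda}(q^{2l+1}z^{2a+1})^{1-h}.
\end{equation}

For a reciprocal polynomial $P(x)=\prod_{i=1}^h(1-\alpha_ix)(1-tx/\alpha_i)$, define
\begin{equation}\label{Bdef}
B_\rho(P)=t^{(h-1)\rho^2+1}\,\overline{\HH}_{h,\rho}\big|_{q=t,\,z=1}.
\end{equation}
By symmetry, this is a polynomial in $t^{\pm1}$ and the coefficients $p_1,\dots,p_h$ of $x,\dots,x^h$ in $P$. For example, $B_1(P)=P(1)$.

\begin{lem}\label{loworder}
We have $B_\rho\in\Q[t,p_1,\dots,p_h]$, and
$$B_\rho(P)\equiv\frac{P(1)P(t)\cdots P(t^{\rho-1})}{\prod_{l=1}^{\rho-1}(1-t^l)(1-t^{l+1})}\pmod{t^{2(\rho-1)(h-1)}}.$$
\end{lem}

\begin{proof}
Put $q=t$, and expand in $t$ over $\Q(z)[\alpha_1^{\pm1},\dots,\alpha_h^{\pm1}]$. By \eqref{bar}, $\overline{\cH}_{h,\lambda}$ has a pole of order at most $(h-1)\|\lambda\|$. In the coefficient of $T^\rho$ of $\Log\sum\overline{\cH}_{h,\lambda}T^{|\lambda|}$, the term $\lambda=(1^\rho)$ has order $(h-1)\rho^2$. Every other term has order at most $h-1$ times the sum of the squares of at least two positive integers adding up to $\rho$. That sum is at most $\rho^2-2(\rho-1)$. Hence
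$$t^{(h-1)\rho^2+1}\overline{\HH}_{h,\rho}\equiv(1-t)(1-z^{-1})\,z^{(1-h)\rho}\,\cH_{h,(1^\rho)}\pmod{t^{2(\rho-1)(h-1)}}.$$
Both sides are regular at $z=1$, and setting $z=1$ gives the stated congruence in the variables $\alpha_i$. The $p_i$ remain algebraically independent at $t=0$, so divisibility by a power of $t$ means the same in the $p_i$ as in the $\alpha_i$.
\end{proof}

Let $R=\Q(q)[z^{\pm1},\alpha_1^{\pm1},\dots,\alpha_h^{\pm1}]$. A \emph{regular function} is a sequence of symmetric Laurent polynomials $\phi(y_1,\dots,y_k)$ over $R$, one for each $k\geq0$, such that $\phi(1,y_1,\dots,y_k)=\phi(qy_1,\dots,qy_k)$. Write $\phi_\lambda$ for its value at $y_i=q^{i-k}z^{\lambda_i}$, where $k$ is the number of rows of $\lambda$. We quote three results.

\begin{enumerate}
\item[(M1)] If $\phi=1+\sum_{i\geq1}\phi^{(i)}u^i$ with all $\phi^{(i)}$ regular, then
$$\Log\sum_\lambda\cH_{h,\lambda}\phi_\lambda T^{|\lambda|}-\Log\sum_\lambda\cH_{h,\lambda}T^{|\lambda|}\in R[[u,T]].$$
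This is \cite[Lemma 5.1]{M2}, combined with \cite{M1} as in the proof of \cite[Theorem 5.2]{M2}.
\item[(M2)] Schiffmann's term $q^{(g-1)\|\lambda\|}J_\lambda H_\lambda$ from \cite{S} equals $\cH_{g,\lambda}f_\lambda$ for a rational function $f_\lambda$. The expansion of $f_\lambda$ in $\alpha_1^{-1},\dots,\alpha_g^{-1}$ is $1+\sum_{i\geq1}f^{(i)}_\lambda$, where $f^{(i)}$ is regular and homogeneous of degree $-i$ in the $\alpha$'s. Moreover $N_\lambda(1)\cH_{g,\lambda}f_\lambda$ is a Laurent polynomial. See \cite[Proposition 3.1, Corollary 4.3, Proposition 4.4 and the proof of Theorem 5.2]{M2}.
\item[(M3)] Consider the stacks of non-positive bundles $E$ with a nilpotent endomorphism of generic Jordan type $\lambda$. The sum of their classes in $\hat K(pt)$, weighted by $z^{-\deg E}$, is Schiffmann's term formed with $q=\LL$ and the motivic zeta function of $X$. Up to dualizing $E$, this is established for each $\lambda$ in the proof of \cite[Theorem 1.4.1]{FSS}; see also \cite{FSS2}.
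\end{enumerate}

For a nilpotent endomorphism, $E$ is non-positive if and only if $\ker\theta$ is. So by Lemma \ref{pairs} with $A=\mathcal O$, the series in (M3) is $|\Omega_\lambda|$. The denominators in Schiffmann's term are binomials $q^i-z^j$ and values of the numerator of the zeta function at monomials $q^iz^j$. They remain nonzero under $\beta$, because $P_X$ has non-negative coefficients. Therefore
\begin{equation}\label{absolute}
\beta(|\Omega_\lambda|)=\cH_{g,\lambda}f_\lambda,\quad\text{evaluated at $q=t$ and }\prod_{i=1}^g(1-\alpha_ix)(1-tx/\alpha_i)=P_X(x).
\end{equation}

We apply (M1) to a series other than Schiffmann's, as Mozgovoy and O'Gorman \cite{MO} did for twisted Higgs bundles.

\begin{lem}\label{mellit}
Let $h\geq g$ and $\mathcal F=\sum_\nu\overline{\cH}_{h,\nu}f_\nu T^{|\nu|}$. Then
$$\Log\mathcal F-\frac{\sum_\rho\overline{\HH}_{h,\rho}T^\rho}{(q^{-1}-1)(1-z^{-1})}\in R[[T]].$$
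\end{lem}

\begin{proof}
The bar commutes with $\Log$. Extended by $y_i\mapsto y_i^{-1}$, it also preserves regular functions. Apply (M1) to $1+\sum\overline{f^{(i)}}u^i$, and then apply the bar. Since $f^{(i)}$ has degree $-i$, we may set $u=1$ in the ring of Laurent series in the $\alpha_i^{-1}$. This shows that the coefficient of each monomial in $T$ and the $\alpha_i$ lies in $\Q(q)[z^{\pm1}]$. By (M2) and \eqref{bar}, only finitely many monomials in the $\alpha_i$ occur with each power of $T$.
\end{proof}

\subsection{The class of the nilpotent cone}

For $m|r$ define
\begin{equation}\label{Wdef}
W_m=t^{(g-1)r(r-r/m)}\ \frac1m\sum_{\xi^m=1}\xi^d\,B_{r/m}\Big(P_X(x)\prod_{j=1}^{m-1}\zeta_j(\xi^jx)\Big).
\end{equation}
Here each $\zeta_j$ is truncated at degree $2g-2$, and $B_{r/m}$ is taken in genus $h=m(g-1)+1$. Thus $W_m$ is a polynomial in $t$ and the symbols $S_{k,j}$ with $1\leq k\leq2g-2$ and $1\leq j<m$.

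\begin{thm}\label{motivic}
For every $m|r$ we have $\pi_m[\Nil(r,d)]=\pi_mW_m$ in $\cK$.
\end{thm}

\begin{proof}
Tensoring with $\mathcal O(p)$ changes $d$ by $r$ and affects neither side, so we may take $d\ll0$. Put $\rho=r/m$, and work in $\pi_m\cK$. After an injective ring extension, obtained by adjoining roots of monic polynomials, we may write $P_X=\prod_{i=1}^g(1-\gamma_ix)(1-tx/\gamma_i)$. By Lemma \ref{functional} we may also split $\zeta_1,\dots,\zeta_{m-1}$ into linear factors forming $h-g$ pairs. For $g<i\leq h$, the $i$-th pair is a factor $1-\gamma_ix$ of some $\zeta_{j_i}$ together with a factor $1-tx/\gamma_i$ of $\zeta_{m-j_i}$. Put $j_i=0$ for $i\leq g$, and let $\Theta$ be the substitution
$$q\mapsto t,\qquad z\mapsto z^m,\qquad\alpha_i\mapsto\gamma_iz^{j_i},\qquad T\mapsto T^mz^{h-1}.$$

For $i>g$ and a box of $\nu$, the product
$$t^{2l+1}\big(1-\gamma_it^{-1-l}z^{ma+j_i}\big)\big(1-\gamma_i^{-1}t^{-l}z^{ma+m-j_i}\big)$$
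is the image under $\Theta$ of the corresponding factor of $N_\nu(\alpha_i)$. So Proposition \ref{project} and \eqref{absolute} give $\pi_m\Omega_{m\nu}=\Theta(\cH_{h,\nu}f_\nu)$. We also have
$$(g-1)\|m\nu\|=(h-1)\|\nu\|,\qquad(2g-2)\sum_{\square\in m\nu}a=(h-1)\sum_{\square\in\nu}\big(m(2a+1)-1\big).$$
Inserting these in \eqref{Zsum} and using \eqref{bar}, we obtain $\pi_m\mathcal Z=\Theta(\mathcal F)$.

Now $\log\mathcal F=\sum_k\frac1k\Psi^k\Log\mathcal F$. After applying $\Theta$, the $k$-th term is a series in $T^k$ and $z^k$. Since $\gcd(r,d)=1$, only $k=1$ contributes to the coefficient of $T^rz^{-d}$. By Lemma \ref{mellit}, the coefficient of $T^r$ in that term is a Laurent polynomial in $z$ plus
$$\frac{z^{(h-1)\rho+m}\,\Theta(\overline{\HH}_{h,\rho})}{(1-t^{-1})(1-z^m)}.$$
For a Laurent polynomial $G$ and $d\ll0$, the coefficient of $z^{-d}$ in $G(z)/(1-z^m)$ is $\frac1m\sum_{\xi^m=1}\xi^dG(\xi)$. As $m$ divides $h-1$, Lemma \ref{log} gives
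$$\pi_m[\Nil(r,d)]=t^{(g-1)r^2+1}\,\frac1m\sum_{\xi^m=1}\xi^d\,\Theta(\overline{\HH}_{h,\rho})\big|_{z=\xi}.$$
At $z=\xi$ the $\alpha_i$ become $\gamma_i\xi^{j_i}$. These, together with $t\gamma_i^{-1}\xi^{-j_i}$, are the inverse roots of $P_X(x)\prod_j\zeta_j(\xi^jx)$. The theorem follows from \eqref{Bdef}, since $(h-1)\rho^2=(g-1)r\rho$.
\end{proof}

\section{Betti numbers of the moduli space}\label{betti}

\subsection{Betti numbers of $M(r,D)^\tau$}

Expand \eqref{Wdef} in monomials as $W_m=\sum_\sS c_{m,\sS}(t)\,\sS$. For a character $\psi$ of order $m$ dividing $r$, put
$$W(\psi)=t^{(g-1)r(r-r/m)}\ \frac1m\sum_{\xi^m=1}\xi^d\,B_{r/m}\Big(P_X(x)\prod_{j=1}^{m-1}L_{\psi^j}(\xi^jx)\Big).$$
Thus $W(\psi)=\sum_\sS c_{m,\sS}\,\sS(\psi)$. This is an explicit polynomial in $t$, by \eqref{Lpsi} and \eqref{Bdef}.

\begin{thm}\label{allranks}
Let $(X,\tau)$ have genus $g\geq2$ and $n\geq1$ real circles. Let $D$ be a real divisor of degree coprime to $r$. Then
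$$P_t(M(r,D)^\tau)=\frac1{2^{n-1}(1+t)^g}\sum_{m|r}\ \sum_{a|m}\mu(m/a)\sum_\sS c_{m,\sS}(t)\,P_t(Y_a(\sS)^\tau).$$
\end{thm}

\begin{thm}\label{closed}
Keep the same hypotheses. If $r$ is odd, or $r=2$, or $g\leq3$, then
\begin{equation}\label{charformula}
P_t(M(r,D)^\tau)=\frac1{2^{n-1}(1+t)^g}\sum_{\psi^r=1}\psi(D)\,W(\psi).
\end{equation}
If $r\geq4$ is even, $g\geq4$, and $X^\tau$ is a single non-separating circle, then \eqref{charformula} is false for every $D$.
\end{thm}

\begin{remark}
Curves with a single non-separating real circle exist in every genus $g\geq2$, so the list of pairs $(r,g)$ in Theorem \ref{closed} cannot be enlarged. The case $r=2$ is a reformulation of \cite[Theorem 5.1]{B1}.
\end{remark}

\begin{remark}
For $b$ prime to $m$ we have $L_{\psi^{bj}}=L_{\psi^j}$. The summand $B_{r/m}(\cdots)$ is therefore unchanged by $\xi\mapsto\xi^b$, and $W(\psi)$ does not depend on $d$. When $r$ is odd, $\psi^r=1$ forces $\epsilon=1$. So in odd rank the Betti numbers of $M(r,D)^\tau$ do not depend on $D$ or its degree.
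\end{remark}

\begin{proof}[Proof of Theorem \ref{allranks}]
Taking $\beta$ of the fibre over $D-dp$ defines a $\C((t^{-1}))$-linear functional on $\cK$. It sends $[\Nil(r,d)]$ to $P_t(M(r,D)^\tau)$, by \eqref{cone}. The fibre of $e_a\sS$ is the smooth projective variety $Y_a(\sS)$. Now apply the functional to \eqref{split}, and use Theorem \ref{motivic} and the definition of $\pi_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Theorem \ref{allranks} and M\"obius inversion, the left side of \eqref{charformula} minus the right side is $P_X(1)^{-1}\sum_{m|r}\mathcal E_m$, where
$$\mathcal E_m=\sum_{a|m}\mu(m/a)\sum_\sS c_{m,\sS}\,\Delta_a(\sS).$$
The relations \eqref{relation} hold in $\pi_m\cK$, and they hold after evaluation at any $\psi$ of order $m$. So we may use them to rewrite $W_m$ without changing $\mathcal E_m$.

For odd $m$ we have $\mathcal E_m=0$ by Proposition \ref{nodefect}(i). This proves \eqref{charformula} for odd $r$. For $r=2$, the polynomial $W_2$ is a combination of the $S_{k,1}$, and case (iii) applies. If $g\leq3$, use \eqref{relation} to eliminate all $S_{k,j}$ with $k\geq g$. For $g=2$, case (ii) then applies. Let $g=3$ and let $m$ be even, so that $d$ is odd. Replacing $\xi$ by $-\xi$ shows that only monomials with $\sum j_ik_i$ odd occur in $W_m$, and \eqref{relation} preserves this parity. So case (iv) applies.

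For the last statement, put $\rho=r/2\geq2$ and $\omega=(g-1)r^2/2$. For even $m\geq4$, Lemma \ref{loworder} shows that $\mathcal E_m$ is divisible by $t^{(g-1)r(r-r/m)}$, and hence by $t^{\omega+4}$. For $m=2$ we have $h=2g-1\geq7$, and the sum over $\xi$ extracts the monomials with $\sum k_i$ odd. Lemma \ref{loworder} gives
$$t^{-\omega}\mathcal E_2\equiv U(t)\sum_{k_0+\dots+k_{\rho-1}\text{ odd}}t^{\sum_llk_l}\,\Delta_2\Big(\prod_{l=0}^{\rho-1}S_{k_l,1}\Big)\pmod{t^4}.$$
Here $0\leq k_l\leq2g-2$, and
$$U(t)=\prod_{l=0}^{\rho-1}P_X(t^l)\Big/\prod_{l=1}^{\rho-1}(1-t^l)(1-t^{l+1})$$
has constant term $1$. By Proposition \ref{defect}, every summand has non-negative coefficients, and the summand indexed by $(3,2,0,\dots,0)$ has a positive coefficient of $t^3$. Therefore $\sum_m\mathcal E_m\neq0$.
\end{proof}

\begin{cor}
Let $r$ be an odd prime and put $y=2^{r-1}$. Set
$$\sigma=\begin{cases}r^{g-n}(y+r-1)^n&\text{if $X^\tau$ is not separating,}\\ r^{g-n}\big((y+r-1)^n+(r-1)(y-1)^n\big)&\text{if $X^\tau$ is separating.}\end{cases}$$
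Then
\begin{multline*}
P_t(M(r,D)^\tau)=\frac{B_r(P_X)}{2^{n-1}(1+t)^g}\\
+\frac{t^{(g-1)r(r-1)}}{r}\Big[(\sigma-y^n)(1+t)^{(r-1)(g-1)}-(r^g-1)\Big(\frac{1+t^r}{1+t}\Big)^{g-1}\Big].
\end{multline*}
\end{cor}

\begin{proof}
Each of the $r^g-1$ nontrivial characters has order $r$, and $L_{\psi^j}=u_+^{n_\chi}u_0^{g-1-n_\chi}$ for $0<j<r$. The product $\prod_jL_{\psi^j}(\xi^j)$ equals $y^{n_\chi}(1+t)^{(r-1)(g-1)}$ for $\xi=1$, and $((1+t^r)/(1+t))^{g-1}$ for $\xi\neq1$. Finally $\sum_{\chi^r=1}y^{n_\chi}=\sigma$, where $n_\chi=n$ for $\chi=1$, by the description of the $c_i$ in \S\ref{curves}.
\end{proof}

\begin{remark}
For $(r,g,n)=(3,2,1)$, the second line equals $t^6(2+12t+2t^2)$ if the real circle does not separate, and $t^6(8+24t+8t^2)$ if it does. This is the part of the cohomology that $P_t(M(3,d)^\tau)$ does not detect.
\end{remark}

\subsection{Betti numbers of $M(r,d)^\tau_w$}

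\begin{thm}\label{components}
Let $(X,\tau)$ have genus $g\geq2$ and $n\geq1$ real circles, and let $\gcd(r,d)=1$. Let $w$ be a component of $Pic_d(X)^\tau$ with $k$ odd circles. Let $\kappa_j$ be the coefficient of $y^j$ in $(1-y)^k(1+y)^{n-k}$.

If $r$ is odd, then $P_t(M(r,d)^\tau_w)=2^{1-n}B_r(P_X)$. If $r$ is even, then
$$P_t(M(r,d)^\tau_w)=\frac{B_r(P_X)}{2^{n-1}}+\frac{t^{(g-1)r^2/2}}{2^n}\sum_{j=1}^{n-1}\kappa_j\,B_{r/2}\big(u_+^{2n-2-j}\,u_-^{j-1}\,u_0^{2g+2-2n}\big).$$
In particular, $P_t(M(r,d)^\tau_w)$ depends only on $r,g,n,k$.
\end{thm}

\begin{remark}
The odd rank case, and the sum over all $w$, are due to Baird \cite{B2}. For $r=2$ and $n\geq2$ only $j=1$ contributes, because $u_-(1)=0$, and the second term is $2^{n-3}(n-2k)t^{2g-2}(1+t)^{2g-1}$. When $(g,n)=(2,3)$, the components with $k=1$ and $k=3$ therefore differ by $4t^2(1+t)^3$, in agreement with \cite[Theorem 5.2]{B1}.
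\end{remark}

\begin{proof}[Proof of Theorem \ref{components}]
For a character $\epsilon$ of $\pi_0(J^\tau)$ and a variety $Y$ over $J$, put $\beta^\epsilon(Y)=\sum_w\epsilon(w)\beta(Y^\tau_w)$. This defines a ring homomorphism $\cK\to\C((t^{-1}))$. It sends $e_a$ to $P_X(1)$ if $\epsilon^a=1$, and to zero otherwise. So it sends $\pi_m$ to $1$ if $m$ is the order of $\epsilon$, and to zero otherwise. By \eqref{genfun}, it sends $\zeta_1$ to $L_{(1,\epsilon)}$. Now \eqref{cone}, \eqref{split}, Theorem \ref{motivic} and Fourier inversion on $\pi_0(J^\tau)$ give
$$P_t(M(r,d)^\tau_w)=2^{1-n}\sum_{\epsilon^r=1}\epsilon(w)\,W(1,\epsilon).$$
The trivial character contributes $2^{1-n}B_r(P_X)$, and it is the only term when $r$ is odd.

Let $r$ be even, so that $d$ and $k$ are odd. Extend the first line of \eqref{Lpsi} to all sign vectors $\epsilon\in\{\pm1\}^n$. Then $L_{(1,\epsilon)}(-x)=L_{(1,-\epsilon)}(x)$ and $(-\epsilon)(w)=-\epsilon(w)$. The nontrivial characters therefore contribute
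$$2^{-n}\,t^{(g-1)r^2/2}\sum_{\epsilon\text{ non-constant}}\epsilon(w)\,B_{r/2}(P_XL_{(1,\epsilon)}).$$
If $\epsilon$ has $j$ minus signs, then $P_XL_{(1,\epsilon)}=u_+^{2n-2-j}u_-^{j-1}u_0^{2g+2-2n}$. The sum of $\epsilon(w)$ over all such $\epsilon$ is $\kappa_j$.
\end{proof}

\end{document}
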